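\documentclass[aps,twocolumn,groupedaddress,floats]{revtex4}
\usepackage{amsmath,bm}
\begin{document}

\title{Kelvin Wave Cascade at Arbitrary Anisotropy of the Vortex Line Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kozik-Svistunov spectrum of Kelvin waves (kelvons), $n_k\propto
k^{-17/5}$, assumes that the energy of a vortex line does not depend
on its direction. We develop the weak-turbulence theory for an
arbitrary dependence and an arbitrary large-scale shape of the line.
The amplitude for one kelvon to decay into three is found in closed
form. In the local-induction approximation it is set by the difference
of the affine principal curvatures of the Wulff shape of the line
tension, and it vanishes for all directions only if that shape is an
ellipsoid. The non-local interaction removes this exception. The $17/5$
law is therefore the high-wavenumber asymptote only for an isotropic
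core. Any other core gives a local four-wave cascade with exponent
$11/3$, whose prefactor we express through the energy of a straight
vortex. We apply the results to dipolar and lattice condensates.
\end{abstract}

\maketitle

A quantized vortex carries helical bending waves, known as Kelvin waves
(KW) \cite{Kelvin}. They provide the route by which a vortex tangle
loses its energy at $T\to0$. Reconnections excite them, non-linear
interactions move their energy to shorter wavelengths \cite{Sv95}, and
the energy finally leaves as sound \cite{Vinen}.

The kinetic theory of this cascade is due to Kozik and Svistunov (KS)
\cite{KS04}. Symmetry about the axis of the line conserves the number
of kelvons, and $2\leftrightarrow2$ collisions are trivial in one
dimension, so the leading process is $3\leftrightarrow3$. Its amplitude
comes from corrections to the local-induction approximation (LIA),
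since the LIA is integrable \cite{Hasimoto}. The resulting spectrum is
$n_k\propto k^{-17/5}$.

Laurie {\it et al.} \cite{Laurie} later found that the collision
integral diverges on this spectrum. L'vov and Nazarenko (LN) \cite{LN}
replaced it by $n_k\propto k^{-11/3}$, the solution of an effective
$1\leftrightarrow3$ equation in which the large-scale slope of the line
acts as the coupling constant. Bou\'e {\it et al.} \cite{Boue} computed
the prefactor. A coupling to the slope conflicts with rotational
symmetry \cite{KS10,Sonin}, and the conflict has just been resolved by
KS \cite{KS26}. The customary short-distance cutoff, imposed along a
fixed axis, makes the energy of the line depend on its direction. With
an invariant cutoff the $17/5$ spectrum is local. These authors also
point out that a slight violation of the symmetry by a numerical scheme
can dominate the energy transfer.

This leaves open what the cascade is when the energy of a vortex really
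does depend on its direction, as it does in a dipolar condensate
\cite{Klawunn} or in an optical lattice. The works above cover two
dependences: none at all, and the one produced by the axial cutoff,
taken close to its symmetry axis.

In this Letter we solve the problem for every smooth dependence for
which straight lines are stable. We obtain the resonant
$1\leftrightarrow3$ amplitude, Eq.~(\ref{V}), and determine exactly when
it vanishes. Within the LIA, a broken rotational symmetry is not enough
to open the channel: it stays closed for all ellipsoidal tensions, and
for no others. With the non-local interaction included, it stays closed
only for an isotropic core.

We then find the Kolmogorov spectrum and its flux,
Eqs.~(\ref{flux})--(\ref{spect}), without assuming that the large-scale
slope is small. The exponent and the form of the collision term are
those of LN. The coupling, however, is now a property of the medium, and
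the cascade needs no long waves to drive it. The KS and LN theories
appear as two special cases. As in those theories, we assume random
phases and work at large $\Lambda$, the logarithm of the ratio of the
wavelength to the core radius $\xi$.

{\it Hamiltonian.} In a homogeneous superfluid the flow energy is a
positive quadratic form in the phase gradient. A volume-preserving
linear change of coordinates makes this form isotropic. It leaves the
Magnus term of the action unchanged, because that term measures the
volume swept by the line. We use these coordinates throughout, and
``isotropic'' always refers to them. For a core without soft internal
modes, and at wavelengths much larger than $\xi$, the remaining energy
depends only on the unit tangent $\mathbf t$:
\begin{equation}
E=\frac{\rho\kappa^2}{4\pi}\bigg[\frac12
\iint_{r_{12}>\xi}\frac{d\mathbf r_1\cdot d\mathbf r_2}{r_{12}}
+\int\gamma_c(\mathbf t)\,ds\bigg].
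\label{E}
\end{equation}
Here $\rho$ is the density, $\kappa$ the circulation quantum,
$r_{12}=|\mathbf r_1-\mathbf r_2|$, and $s$ the arc length. (A phase
stiffness different from $\rho$ only rescales time and energy.) The
function $\gamma_c$ is fixed by the energy of a {\it straight} vortex.
A constant in $\gamma_c$ redefines $\xi$, and a term linear in
$\mathbf t$ is a total derivative. We call the core isotropic if
$\gamma_c$ contains nothing else.

Take the $z$ axis along a short piece of the line, and put $w=x+iy$,
$u=\partial_zw$. With $H=8\pi E/\rho\kappa^2$ and time in units of
$4\pi/\kappa$, the equation of motion is $i\dot w=\delta H/\delta w^*$
\cite{Sv95}. The Biot-Savart part $H_{\rm BS}$, which is the first term
of (\ref{E}), gives the dispersion law \cite{KS26}
\begin{equation}
\omega_k=\Lambda_kk^2,\qquad
\Lambda_k=\ln\frac1{|k|\xi}-C-\frac12,
\end{equation}
where $C$ is Euler's constant. For waves at the scale $k_0$ we set
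$\Lambda=\Lambda_{k_0}$ and write
\begin{equation}
H=2\int\gamma(\mathbf t)\,ds+N,\qquad \gamma=\Lambda+\gamma_c .
\label{split}
\end{equation}
The non-local remainder $N$ is of order $\Lambda^0$. Dropping it gives
the LIA with line tension $\gamma$.

Extend $\gamma$ from the unit sphere as a homogeneous function of degree
one. Stability of straight lines means that its Hessian is positive on
the plane normal to $\mathbf t$. The points $\nabla\gamma(\mathbf t)$
then form a closed convex surface, the Wulff shape. The LIA Hamiltonian
is $\int h\,dz$ with $h=2\gamma({\rm Re}\,u,{\rm Im}\,u,1)$. We write
$h_{mn}=\partial_u^m\partial_{u^*}^nh$. An area-preserving linear map of
$(x,y)$, which is canonical, makes $h_{20}=0$ at $u=0$. Then
\begin{equation}
\omega_k=Mk^2,\qquad M(\mathbf t)=h_{11}=\sqrt{\det{\rm Hess}\,\gamma}.
\label{M}
\end{equation}

{\it Kelvon scattering.} Put $w=L^{-1/2}\sum_ka_ke^{ikz}$, with $L$ the
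length of the piece. The $1\leftrightarrow2$ and $2\leftrightarrow2$
resonances are trivial. The $1\leftrightarrow3$ resonance,
$k_0=k_1+k_2+k_3$ and $k_0^2=k_1^2+k_2^2+k_3^2$, is not. It requires
$k_1k_2+k_2k_3+k_3k_1=0$, and its solutions form a circle,
\begin{equation}
q_i\equiv\frac{k_i}{k_0}=\frac13+\frac23
\cos\Big[\varphi-\frac{2\pi(i-1)}3\Big].
\label{circle}
\end{equation}
We use the notation $K_i=k_0-k_i$ and
\begin{equation}
P=-k_0k_1k_2k_3=k_0^4\,y,\qquad y=\tfrac4{27}\sin^2(3\varphi/2),
\end{equation}
and we define the amplitude $V$ by the effective Hamiltonian
$(6L)^{-1}\sum Va_1a_2a_3a_0^*+{\rm c.c.}$

We begin with the LIA. Each vertex equals $h_{mn}$ times a factor $ip$
for each leg, where $p$ is the wavenumber entering the vertex. The bare
vertex is thus $h_{31}P$. In addition, let $(i,j,l)$ be a permutation of
$(1,2,3)$. The cubic terms make the pair $j,l$ drive both $w$ and $w^*$
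at wavenumber $K_i$ and frequency $\Omega_i=M(k_0^2-k_i^2)$. The
corresponding propagators are $(\pm\Omega_i-MK_i^2)^{-1}$. The driven
fields combine with wave $i$ to force wave $0$. Writing $V=\mu P$, we
get
\begin{equation}
\mu=h_{31}+\sum_{i=1}^3K_i^2\bigg[\frac{h_{21}^2}{\Omega_i-MK_i^2}
-\frac{h_{30}h_{12}}{\Omega_i+MK_i^2}\bigg].
\end{equation}
The two denominators equal $2Mk_iK_i$ and $2Mk_0K_i$. On resonance
$\sum K_i/k_i=-3$ and $\sum K_i/k_0=2$, so all dependence on the
wavenumbers drops out:
\begin{equation}
\mu=h_{31}-\frac{3h_{21}^2+2h_{30}h_{12}}{2M}.
\label{mu}
\end{equation}

{\it Geometry of the amplitude.} Let $D(u)=h_{11}^2-h_{20}h_{02}$, now
taken at an arbitrary slope. At $u=0$ we have $D=M^2$,
$\partial_uD=2Mh_{21}$, and
$\partial_u^2D=2Mh_{31}+2h_{21}^2-2h_{30}h_{12}$. Hence (\ref{mu}) is
\begin{equation}
\mu=-2M^{3/2}\,\partial_u^2D^{-1/4}.
\label{muD}
\end{equation}
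A straight line of slope $u$ has $\omega=\sqrt D\,k_z^2$, where
$k_z=k\sqrt{1+|u|^2}$. Comparison with (\ref{M}) shows that
$D^{-1/4}=\Phi({\rm Re}\,u,{\rm Im}\,u,1)$, where $\Phi$ is the
degree-one extension of
\begin{equation}
\Phi(\mathbf t)=M(\mathbf t)^{-1/2}.
\end{equation}
In our frame ${\rm Hess}\,\gamma$ is $M$ times the unit matrix, and
$\partial_u^2$ extracts the traceless part of a Hessian. Let
$\lambda_1,\lambda_2$ be the eigenvalues of ${\rm Hess}\,\Phi$ relative
to ${\rm Hess}\,\gamma$ on the plane normal to $\mathbf t$. Then
$|\partial_u^2\Phi|=M|\lambda_1-\lambda_2|/4$, and
\begin{equation}
|\mu|=\tfrac12M^{5/2}\,|\lambda_1-\lambda_2| .
\label{affine}
\end{equation}
The Wulff shape has Gauss curvature $M^{-2}$, so its affine conormal is
$\mathbf t/\Phi$ and its affine normal is $\nabla\Phi$ \cite{NS}. Up to
a common sign, $\lambda_1$ and $\lambda_2$ are therefore its affine
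principal curvatures.

Suppose that $\mu=0$ for all $\mathbf t$. Then
$\Phi_{ab}=\lambda\gamma_{ab}$ for some function $\lambda$, where
subscripts denote derivatives with respect to the two components of
$u$. Symmetry of third derivatives gives
$\lambda_c\gamma_{ab}=\lambda_b\gamma_{ac}$. Contraction with the
inverse of $\gamma_{ab}$ gives $\lambda_c=0$. Thus $\Phi-\lambda\gamma$
is linear in $\mathbf t$, and $\lambda\ne0$ because $\Phi>0$. All affine
normal lines then pass through one point, so the Wulff shape is an
affine sphere. By Blaschke's theorem, a smooth, closed, strongly convex
affine sphere is an ellipsoid \cite{Blaschke}. Conversely, a
volume-preserving linear map turns an ellipsoidal tension into a
constant one, up to a total derivative, and then $\mu=0$.

We conclude that {\it the LIA amplitude vanishes for all directions if
and only if the Wulff shape is an ellipsoid.} For every other tension
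the LIA itself can drive a cascade. In particular, the integral of the
squared curvature, whose conservation forbids a cascade in the isotropic
LIA \cite{Sv95}, has no counterpart: each collision changes $\sum k^4$
by $k_0^4-\sum k_i^4=4P$.

For $\gamma_c$ of order unity we can expand in $1/\Lambda$. Let
$\nabla_S^2$ be the Laplacian on the unit sphere, and let
$\mathcal D=(\nabla_x-i\nabla_y)^2$, with covariant derivatives on the
sphere. To first order, $M=\Lambda+(\nabla_S^2+2)\gamma_c/2$, whence
$\Phi-\Lambda^{-3/2}\gamma=-\Lambda^{-3/2}(\nabla_S^2+6)\gamma_c/4$.
Since $\partial_u^2\gamma=0$ in our frame, Eq.~(\ref{muD}) gives
\begin{equation}
\mu=\tfrac18\,\mathcal D(\nabla_S^2+6)\gamma_c+O(\gamma_c^2/\Lambda).
\label{mu1}
\end{equation}
The operator in (\ref{mu1}) annihilates exactly the spherical harmonics
with $\ell\le2$. A quadrupolar core, the most common kind, thus has no
effect at this order, and we must go beyond the LIA.

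{\it Non-local contribution.} The amplitude is homogeneous of degree one
in $H$. Its term of order $m$ in $\gamma_c$ and order $n$ in $N$ is
therefore proportional to $\Lambda^{1-m-n}$. There are no terms with
$m=0$, because $H_{\rm BS}$ conserves the number of kelvons. Through
order $1/\Lambda$, the only term missing from (\ref{mu}) is $m=n=1$.

To find it we work to first order in $\gamma_c$ and keep $H_{\rm BS}$
exact, without the linear map of $(x,y)$. Let $c_{mn}$ be the
derivatives of $2\gamma_c\sqrt{1+|u|^2}$ at $u=0$; in particular,
$c_{20}=\mathcal D\gamma_c/2$. As $H_{\rm BS}$ has no cubic vertex, only
$c_{31}$ and $c_{20}$ contribute. Through $c_{20}$, the wave $a_i$
drives a component of $w^*$ equal to
$-c_{20}k_i^2a_i/2\omega_{k_i}$. Therefore
\begin{equation}
V=c_{31}P-\frac{c_{20}}2\sum_{i=1}^3\frac{T_i}{\Lambda_{k_i}} .
\label{V1}
\end{equation}
Here $T_i$ is the quartic vertex of $H_{\rm BS}$. Its $w$ legs carry
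$p_j=k_j$ and $p_l=k_l$, and its $w^*$ legs carry $p_i=k_i$ and
$p_0=-k_0$.

The invariant cutoff differs from the axial one by
$\int\sqrt{1+|u|^2}\,\ln(1+|u|^2)\,dz$, which has no quartic term
\cite{KS26}. We may thus use the quartic Hamiltonian of
Ref.~\cite{KS04},
\begin{equation}
\iint_{|z|>\xi}\!dz_1dz_2\bigg[\frac{3|\delta w|^4}{8|z|^5}
-\frac{|\delta w|^2\,{\rm Re}\,u^*(z_1)u(z_2)}{2|z|^3}\bigg],
\end{equation}
where $z=z_1-z_2$ and $\delta w=w(z_1)-w(z_2)$. Its vertex was evaluated
in Refs.~\cite{Boffetta,Laurie}; we need only one combination, which we
derive directly. The Fourier transforms of $|z|^{-3}$ and $|z|^{-5}$ are
\begin{equation}
I_3(K)=-K^2(\Lambda_K+2),\quad
I_5(K)=\frac{K^4}{12}\Big(\Lambda_K+\frac{31}{12}\Big),
\end{equation}
apart from inverse powers of $\xi$, which cancel in the vertex. Each
$\delta w$ contributes a factor $e^{ipz}-1$. Multiplying out,
\begin{align}
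T_i={}&3\sum_{m=1}^3I_5(K_m)-3\sum_{a=0}^3I_5(p_a)\nonumber\\
&+\frac12\sum_{a=j,l}\ \sum_{b=0,i}p_ap_b\big[I_3(p_a)+I_3(p_b)
\nonumber\\
&\hspace{22mm}-I_3(K_i)-I_3(p_a+p_{b'})\big],
\end{align}
where $b'$ is the element of $\{0,i\}$ other than $b$. On summing over
$i$ and using $\sum p_a=0$, the double sum becomes
$\sum_mK_m^2I_3(K_m)-\sum_ap_a^2I_3(p_a)$. With the identity
$\sum K_m^4-\sum p_a^4=12P$ we obtain
\begin{equation}
\sum_iT_i=\frac14\sum_ap_a^4\Lambda_{p_a}
-\frac14\sum_mK_m^4\Lambda_{K_m}-\frac34P .
\label{sumT}
\end{equation}

In the LIA one has $T_i=-\Lambda P$, and (\ref{V1}) reduces to
$(c_{31}+3c_{20}/2)P$, which is the first-order value of $\mu P$. The
rest of (\ref{V1}) is
$-(c_{20}/2\Lambda)\sum_i(T_i+\Lambda_{k_i}P)+O(\Lambda^{-2})$.
Inserting (\ref{sumT}), we arrive at the full amplitude:
\begin{gather}
V=P\big[\mu+\nu\,g(\varphi)+O(\Lambda^{-2})\big],\qquad
\nu=-\frac{\mathcal D\gamma_c}{4\Lambda},
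\label{V}\\
g=\ln\frac1y-\frac34
+\sum_{i=1}^3\frac{(1-q_i)^4\ln(1-q_i)-q_i^4\ln|q_i|}{4y}.
\label{g}
\end{gather}
For strong anisotropy, $\gamma_c\sim\Lambda$, the leading term is
$V=\mu P$, with $\mu$ given by (\ref{mu}).

The function $g$ is not constant. It is finite for $y>0$, while for
$\varphi\to0$ the sum in (\ref{g}) tends to $7/4$ and
$g\simeq1+\ln(1/y)$. At large $\Lambda$, the two terms of (\ref{V})
therefore cannot cancel on the whole circle unless
$\mathcal D\gamma_c=0$. For a spherical harmonic $Y_\ell$,
\begin{equation}
\langle|\mathcal DY_\ell|^2\rangle
=(\ell-1)\ell(\ell+1)(\ell+2)\langle Y_\ell^2\rangle ,
\label{spin2}
\end{equation}
and different $\ell$ remain orthogonal. So $\mathcal D\gamma_c$ vanishes
on the whole sphere only if $\gamma_c$ has no harmonics with $\ell\ge2$.
In that case the dynamics is rotationally invariant and $V=0$ exactly.
Hence {\it the $1\leftrightarrow3$ channel is closed for all directions
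if and only if the core is isotropic.} If $\gamma_c$ is analytic and
anisotropic, the channel is open for almost every direction.

{\it Kinetic equation.} Now let the line have an arbitrary large-scale
shape $\mathbf t(s)$. Waves much shorter than its radius of curvature
collide as they would on a straight line of the local direction, and
travel between collisions with $\omega=M(\mathbf t)k^2$. The canonical
pair $\sigma=\int\Phi\,ds$, $\eta=k/\Phi$ turns this law into
$\omega=\eta^2$. The phase-space density $n=\langle|a_k|^2\rangle$ thus
obeys
\begin{equation}
\partial_tn+2\eta\,\partial_\sigma n={\rm Coll}[n].
\label{KE}
\end{equation}
The kelvon occupation number is $\kappa\rho\,n/2\hbar$. We treat the
large-scale shape as frozen and justify this below. From here on we keep
the leading order in $1/\Lambda$.

For any function $f$ of $k$, let $\Delta f=f_0-f_1-f_2-f_3$. By the
Golden Rule \cite{ZLF}, the net rate of the process $1,2,3\to0$ for
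classical waves is
$2\pi L^{-2}|V|^2\delta(\Delta\omega)\,n_0n_1n_2n_3\,\Delta(1/n)$.
Summing over distinct triples gives the collision term in weak form:
\begin{multline}
\int\frac{dk}{2\pi}\,f\,{\rm Coll}[n]=\frac1{24\pi^2}
\int dk_1dk_2dk_3\,|V|^2\,\delta(\Delta\omega)\\
\times n_0n_1n_2n_3\,\Delta(1/n)\,\Delta f .
\label{coll}
\end{multline}
Cylindrical coordinates about the axis $(1,1,1)$ give
$dk_1dk_2dk_3\,\delta(\Delta\omega)=dk_0\,d\varphi/(2\sqrt3M)$.

{\it Kolmogorov cascade.} Let $n_k=A|k|^{-x}$ with $x>2$ at a given
point of the line. The flux of $H$ per unit length through $|k|=R$,
which we denote by $\Pi(R)$, is minus the expression (\ref{coll}) for
$f=\omega_k$ at $|k|<R$ and $f=0$ otherwise. Since $|q_i|\le1$, only
quartets with $|k_0|>R$ contribute, and
\begin{multline}
\Pi(R)=\frac{A^3}{24\sqrt3\,\pi^2}\int_0^{2\pi}\!d\varphi\,
|\mu+\nu g|^2\,y^{2-x}\\
\times\Big(1-\sum_i|q_i|^x\Big)
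\sum_iq_i^2\int_R^{R/|q_i|}\!k^{10-3x}\,dk .
\label{Pi}
\end{multline}
The integrand is non-negative, because $\sum q_i^2=1$. The flux is
therefore directed to high wavenumbers whenever $\mu$ or $\nu$ is
non-zero.

A divergence can only come from $\varphi\to0$ and the two equivalent
points, where two of the waves become long. There
$1-q_1\simeq y\simeq\varphi^2/3$ and $q_{2,3}\simeq\pm\varphi/\sqrt3$.
Up to logarithms, the integrand behaves as $\varphi^{8-2x}$ for
$x\ge11/3$ and as $\varphi^{x-3}$ for $x\le11/3$. The integral thus
converges for $2<x<9/2$. This window is known for $\nu=0$ \cite{Boue},
and we see that the non-local term does not change it. Inside the window
$\Pi(R)$ is a positive multiple of $R^{11-3x}$, so $x=11/3$ is the only
stationary power law, and it is local. Its flux is
\begin{gather}
\Pi=\frac{J_0|\mu|^2+2J_1{\rm Re}\,\mu\nu^*+J_2|\nu|^2}
{24\sqrt3\,\pi^2}\,A^3,
\label{flux}\\
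J_m=\int_0^{2\pi}F\,g^m\,d\varphi,\nonumber\\
F=y^{-5/3}\Big(1-\sum_i|q_i|^{11/3}\Big)\sum_iq_i^2\ln\frac1{|q_i|}.
\nonumber
\end{gather}

The exponent does not depend on $\mu$ or $\nu$, so it is the same at
every point of the line. The distribution $n=\bar A\,\omega^{-11/6}$,
with $\bar A$ independent of $\sigma$, then makes both the collision term
and the transport term of (\ref{KE}) vanish. It solves the inhomogeneous
equation for any shape of the line and any mean free path. When $\mu$
dominates, we can use $A=\bar AM^{-11/6}$ and Eq.~(\ref{affine}) to write
the total flux as an affine invariant of the line:
\begin{equation}
\int\Pi\,ds=\frac{J_0\,\bar A^3}{96\sqrt3\,\pi^2}
\int(\lambda_1-\lambda_2)^2\,d\sigma .
\label{total}
\end{equation}

For $\gamma_c\ll\Lambda$ we have $M\simeq\Lambda$, and $A$ is uniform
along the line. Let $C_4$ be the average of $\Pi/A^3$ along the line. The
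energy flux per unit length is $\theta=\rho\kappa^3C_4A^3/32\pi^2$, so
\begin{equation}
n_k=\bigg(\frac{32\pi^2\,\theta}{\rho\kappa^3C_4}\bigg)^{1/3}|k|^{-11/3}.
\label{spect}
\end{equation}

The approximations improve along the cascade. The squared steepness of
the waves, $k^3n_k$, falls as $k^{-2/3}$, and processes with more waves
are suppressed by its powers. The kinetic rate grows as
$k^8n_k^2\propto k^{2/3}$. It becomes small compared with $\omega_k$, and
large compared with the rate at which the large-scale shape evolves.
Collisions with waves of intermediate length are included in (\ref{Pi}),
and their contribution converges.

{\it Prefactor.} The functions $F$ and $g$ are even and have period
$2\pi/3$. Near $\varphi=0$, $F\simeq(11/3)\,y^{1/3}[1+\ln(1/y)]$, which
can be integrated explicitly. At $\varphi=7.5^\circ$, $15^\circ$,
$30^\circ$, $45^\circ$, $60^\circ$ we have $F=4.04$, $5.00$, $5.79$,
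$6.09$, $6.16$ and $g=6.18$, $4.84$, $3.63$, $3.10$, $2.94$. Elementary
quadrature gives
\begin{equation}
J_0\approx33.5,\qquad J_1\approx1.3\times10^2,\qquad
J_2\approx5.8\times10^2 .
\end{equation}
Up to normalization, $J_0$ is the integral that fixes the constant of
Ref.~\cite{Boue}. Thus $C_4\approx0.082\,\langle|\mu|^2\rangle$ when
$\mu$ dominates, and $C_4\approx1.4\,\langle|\nu|^2\rangle$ when $\nu$
does.

{\it Superfluid turbulence.} We first check the theory against LN. The
axial cutoff corresponds to $\gamma_c=\ln\cos\chi$, where $\chi$ is the
angle between $\mathbf t$ and the cutoff axis. On functions of $\chi$,
$\mathcal D$ acts as $\partial_\chi^2-\cot\chi\,\partial_\chi$, up to a
phase. Equation~(\ref{mu1}) gives
\begin{equation}
\mu=-\tfrac34\tan^2\!\chi\,(1+\sec^2\!\chi)\simeq-\tfrac32\chi^2 .
\end{equation}
For small Gaussian slopes,
$\langle|\mu|^2\rangle^{1/2}=3\langle\chi^2\rangle/\sqrt2$. This is the
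LN coupling \cite{LN,Boue}, originally extracted from a symbolic
computation of the six-wave vertex \cite{Laurie}. It depends on the
large-scale slope only because $\mu$ happens to vanish on the axis.

Consider next a Gross-Pitaevskii condensate with density $n_\infty$,
atomic mass $m_a$, and contact coupling $U$. A weak dipolar interaction
adds $U\varepsilon(3\cos^2\alpha-1)$ to the coupling in Fourier space,
where $\alpha$ is the angle between the wavevector and the dipoles. For a
vortex at angle $\chi$ to the dipoles, the average of this term over
wavevectors normal to $\mathbf t$ is $-U\varepsilon P_2(\cos\chi)$. The
density deficit $\delta n$ of the vortex obeys the virial identity
$U\!\int\delta n^2\,d^2r=\pi n_\infty\hbar^2/m_a=\rho\kappa^2/4\pi$
\cite{BMR}. First-order perturbation theory then gives
\begin{equation}
\gamma_c=-\frac\varepsilon2P_2(\cos\chi),\qquad \mu=0,\qquad
|\nu|=\frac{3|\varepsilon|\sin^2\!\chi}{8\Lambda}.
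\end{equation}
This holds for $|\varepsilon|\Lambda\ll1$; otherwise the higher harmonics
of $\gamma_c$ must be kept. For a tangle with uniformly distributed
tangents, $C_4\approx0.11\,\varepsilon^2/\Lambda^2$. This cascade is
entirely due to the non-local term in (\ref{V}).

On a cubic lattice of spacing $d\ll\xi$, the leading correction to the
energy is
$-(\hbar^2d^2/24m_a)\sum_i\int|\partial_i^2\psi|^2\,d^3r$. The same term
arises in second-order finite-difference simulations. For a straight
vortex, the $i$th term is proportional to $(1-t_i^2)^2$. Up to a
constant,
\begin{equation}
\gamma_c=-\delta\sum_it_i^4,\qquad
\delta=\frac{d^2}{24\pi n_\infty}\int|\partial_x^2\psi|^2\,d^2r,
\end{equation}
where the integral is over the cross-section of a vortex along $z$. The
non-constant part of $\sum t_i^4$ is an $\ell=4$ harmonic with variance
$16/525$. Equations~(\ref{mu1}) and (\ref{spin2}) give
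$\langle|\mu|^2\rangle=168\,\delta^2/5$ for uniformly distributed
tangents, so $C_4\approx2.7\,\delta^2$. For such schemes this quantifies
the warning of Ref.~\cite{KS26}.

Finally, we compare the two channels at weak anisotropy. The
$3\leftrightarrow3$ collisions carry the flux $C_6k^{17}n_k^5$, where
$C_6$ is a pure number \cite{KS04}, and the $1\leftrightarrow3$
collisions carry $C_4k^{11}n_k^3$. At a given total flux $\Pi$ the two
are comparable at
\begin{equation}
k_\times\sim\Pi^{1/2}\,C_6^{3/4}\,C_4^{-5/4}.
\end{equation}
Beyond $k_\times$ the share of the six-wave channel falls as $k^{-4/3}$.
The $17/5$ law is thus an intermediate asymptote whenever the core is
anisotropic, and its range shrinks as the power $-5/2$ of the anisotropy.
The spectrum (\ref{spect}) is realized if $k_\times$ lies below the
phonon cutoff. In $^4$He the core is isotropic, $C_4=0$, and the KS
spectrum stands. The number $C_6$ has not yet been computed for the
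invariant Hamiltonian \cite{KS26}, and we do not compute it here. It is
needed to locate the crossover, but it does not enter
Eqs.~(\ref{flux})--(\ref{spect}).

\end{document}
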